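\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sne}{\mathbf p^{\star\star}}

\title{Linear Convergence with Uncoordinated Step-Sizes in Dynamic Competition with Reference Effects Under Logit Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online projected gradient ascent (OPGA) in a repeated price competition among $n$ firms with multinomial logit demand and memory-based reference prices. Guo, Ying, Lavaei and Shen proved that OPGA reaches the stationary Nash equilibrium (SNE), and obtained polynomial rates with diminishing step-sizes. We let each firm choose an arbitrary sequence of step-sizes in $[0,(b_i+c_i)^{-2}]$, where $b_i$ and $c_i$ are its own price and reference price sensitivities. We show that OPGA converges in every market if and only if no firm's step-sizes are summable. The worst-case error at time $t$ is $\exp(-\Theta(N(t)))$, where $N(t)$ counts the epochs in which every firm accumulates one unit of normalized step-size, and the lower bound holds for every such schedule. In particular, constant step-sizes give global linear convergence, with no restriction on the number of firms or the strength of the reference effects. The cap on the step-sizes is optimal up to a factor of $8/5$, which is the exact threshold for local stability. The proof is a small-gain argument in the variables $e^{-u_i/2}$, where $u_i$ is the utility of product $i$.
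\end{abstract}

\section{Introduction}
Consumers compare a posted price with the prices they remember, so a firm's current price affects its future demand \cite{mazumdar,briesch}. Under competition it also affects the future demand of its rivals. In an opaque market, a firm sees neither its rivals' prices nor the consumers' reference prices, and must adjust its price from its own sales.

Guo, Ying, Lavaei and Shen \cite{guo23} modeled this situation as a duopoly with multinomial logit (MNL) demand, in which both firms run online projected gradient ascent (OPGA) on their log-revenues. Their main theorem gives convergence to the stationary Nash equilibrium (SNE) when the firms share one non-increasing, vanishing and non-summable sequence of step-sizes. For suitable step-sizes, the squared error is $\mathcal O(1/t)$. Their later paper \cite{guo25} treats $n$ firms, improves the rate to $\widetilde{\mathcal O}(1/t^2)$, and includes a result for firm-differentiated step-sizes.

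Firms that share no information have no reason to follow related step-size schedules, or even to revise their prices in the same periods. We therefore ask \textit{which schedules lead the market to the SNE, and how fast}. Our contributions are as follows.
\begin{enumerate}[leftmargin=*]
\item \textit{Formulation.} We allow any number of firms, firm-specific memory parameters, and arbitrary compact price ranges. Step-sizes need not vanish, be monotone, be positive, or be comparable across firms.
\item \textit{Convergence.} Below an explicit cap, non-summability of each firm's step-sizes is necessary and sufficient for convergence in all markets (Theorem \ref{thm:global}). We determine the worst-case rate for every schedule, up to the constant in the exponent (Theorem \ref{thm:rate}). For constant step-sizes the rate is linear. The cap cannot be raised by a factor larger than $8/5$ (Theorem \ref{thm:threshold}).
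\item \textit{Analysis.} We find coordinates in which a single firm, together with its reference price, never amplifies a disturbance, while the market strictly damps it. The reference price does not have to move faster than the price.
\item \textit{Managerial insights.} The step-size $(b_i+c_i)^{-2}$ is safe in every market, and a firm can compute it from its own two sensitivities. A firm may also slow down or pause at will.
\end{enumerate}

\section{Related literature}
\textbf{Price competition with reference effects.} The model and the algorithm come from \cite{guo23}. The oligopoly version and the study of firm-specific step-sizes come from \cite{guo25}. That paper also proves constant dynamic regret and covers loss-averse consumers and inexact gradients, two extensions that we do not consider. For constant step-sizes, a remark in \cite{guo23} indicates that prices enter and stay in a neighborhood of the SNE. To our knowledge, global linear convergence has not been shown for this model. For a duopoly with linear demand and a common reference price, Golrezaei, Jaillet and Liang \cite{golrezaei} showed that suitable constant step-sizes stabilize the market.

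\textbf{Price adjustment without reference effects.} Gallego, Huh, Kang and Phillips \cite{gallego} proved linear convergence of t\^atonnement under attraction demand. Measuring asynchronous progress in epochs is standard; see \cite{bertsekas}, and \cite{dvijotham} for price dynamics. Reference effects add a state variable with the opposite cross-effect. A rival's high price raises a firm's demand today, but the reference price it creates lowers that demand later. The dynamics are thus not order-preserving.

\textbf{General convergence results.} Standard results for online games assume monotonicity or variational stability in a static environment \cite{bravo,mertikopoulos}. We use instead the small-gain principle of control theory \cite{jiang} and the maximum-norm viewpoint of asynchronous computation \cite{bertsekas}. Our local analysis is a form of the circle criterion \cite{khalil}. The new ingredient is the gain bound of Lemma \ref{lem:gain}.

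\section{Problem formulation}
\subsection{MNL demand model with reference effects}
In period $t$, firm $i\in\{1,\dots,n\}$ posts a price $p_i^t$ and has a reference price $r_i^t$. Both lie in $\mathcal P_i=[\underline p_i,\overline p_i]\subset(0,\infty)$. Its utility, demand and revenue are
\[
u_i=a_i-b_ip_i+c_i(r_i-p_i),\qquad
d_i(\mb p,\mb r)=\frac{e^{u_i}}{1+\sum_{j}e^{u_j}},\qquad
\Pi_i(\mb p,\mb r)=p_i\,d_i(\mb p,\mb r),
\]
where $a_i\in\mathbb R$, $b_i>0$ and $c_i\ge0$. We write $\beta_i=b_i+c_i$. Reference prices follow
\begin{equation}\label{eq:ref}
r_i^{t+1}=\alpha_ir_i^t+(1-\alpha_i)p_i^t,\qquad \alpha_i\in[0,1).
\end{equation}
The value $\alpha_i=1$ must be excluded, since $r_i^t$ would never move. A \emph{market} is a choice of $n$ and $(a_i,b_i,c_i,\alpha_i,\mathcal P_i)_{i\le n}$.

\subsection{Opaque market setup}
Firm $i$ knows $\beta_i$ and $\mathcal P_i$, and observes its own price and demand. This is enough to evaluate
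\[
D_i(\mb p,\mb r):=\frac{\partial\log\Pi_i(\mb p,\mb r)}{\partial p_i}=\frac1{p_i}-\beta_i\big(1-d_i(\mb p,\mb r)\big).
\]

\subsection{Market equilibrium and stability}
\begin{definition}[Stationary Nash equilibrium]
A vector $\sne\in\prod_i\mathcal P_i$ is an SNE if, for each $i$, the price $p_i^{\star\star}$ maximizes $\Pi_i\big((p_i,\mb p_{-i}^{\star\star}),\sne\big)$ over $p_i\in\mathcal P_i$.
\end{definition}

\begin{proposition}\label{prop:sne}
Every market has exactly one SNE.
\end{proposition}

For price ranges that contain the unconstrained equilibrium, this is known \cite{guo23,guo25}. Here the price bounds may bind. A proof is in Appendix \ref{app:sne}.

\section{No-regret learning: Online Projected Gradient Ascent}
Algorithm \ref{alg} is the method of \cite{guo23}, with a separate step-size for each firm.

\begin{algorithm}[h]
\caption{Online Projected Gradient Ascent (OPGA)}\label{alg}
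\begin{algorithmic}[1]
\State \textbf{Input:} $\mb p^0,\mb r^0\in\prod_i\mathcal P_i$ and a schedule of step-sizes $\eta_i^t\ge0$.
\For{$t=0,1,2,\dots$}
\State Each firm $i$ sets $p_i^{t+1}\gets\Proj_{\mathcal P_i}\big(p_i^t+\eta_i^tD_i(\mb p^t,\mb r^t)\big)$.
\State Reference prices are updated by Eq.~\eqref{eq:ref}.
\EndFor
\end{algorithmic}
\end{algorithm}

We call $h_i^t:=\beta_i^2\eta_i^t$ the \emph{normalized step-size}. It does not depend on the unit of currency. A schedule is \emph{admissible} if $h_i^t\le1$ for all $i$ and $t$.

To measure progress, divide time into \emph{epochs} by setting $t_0=0$ and
\[
t_{k+1}=\min\Big\{t>t_k:\ \sum_{\tau=t_k}^{t-1}h_i^\tau\ge1\ \text{ for every } i\Big\},
\qquad N(t)=\max\{k:t_k\le t\},
\]
with $\min\emptyset=\infty$. Then $N(t)\to\infty$ exactly when $\sum_t\eta_i^t=\infty$ for every $i$. For an admissible schedule, some firm accumulates less than $2$ in each completed epoch and less than $1$ in the unfinished one. Hence
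\begin{equation}\label{eq:clock}
N(t)\ge\frac12\Big(\sum_{\tau<t}\min_ih_i^\tau-1\Big).
\end{equation}

\section{Convergence results}
We first characterize the schedules that converge, then give their rate, and finally examine the cap. The proofs are in Appendices \ref{app:main} and \ref{app:threshold}, and the supporting lemmas are in Appendix \ref{app:lemmas}.

\begin{theorem}[Global convergence]\label{thm:global}
Fix $\beta_1,\dots,\beta_n>0$ and an admissible schedule. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every market with $b_i+c_i=\beta_i$, and from every initial condition, the prices and reference prices generated by Algorithm \ref{alg} converge to the SNE.
\item $\sum_{t}\eta_i^t=\infty$ for every firm $i$.
\end{enumerate}
For (ii)$\Rightarrow$(i), it suffices that $h_i^t\le1$ for all $i$ and all sufficiently large $t$.
\end{theorem}

Vanishing step-sizes eventually satisfy the cap, so this contains the main theorem of \cite{guo23}. It follows from the next result.

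\begin{theorem}[Convergence rate]\label{thm:rate}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every market there are $C<\infty$ and $\rho\in(0,1)$ such that, for every admissible schedule and every initial condition,
\[
\|\mb p^t-\sne\|_\infty+\|\mb r^t-\sne\|_\infty\le C\rho^{N(t)},\qquad\forall t\ge0.
\]
\item For all $\beta_1,\dots,\beta_n>0$ there are a market with $b_i+c_i=\beta_i$, $c_i>0$ and an interior SNE, an initial condition, and constants $C_0>0$ and $\rho_0\in(0,1)$ such that, for every admissible schedule,
\[
\min_i\,(p_i^t-p_i^{\star\star})\ge C_0\rho_0^{N(t)},\qquad\forall t\ge0.
\]
\end{enumerate}
\end{theorem}

The choice $\eta_i^t=\beta_i^{-2}$ gives $N(t)=t$, and hence an error of at most $C\rho^t$. By Eq.~\eqref{eq:clock}, all positive admissible constant step-sizes give a linear rate. The bound also improves on polynomial rates for diminishing step-sizes. If $\eta_i^t=\Theta(t^{-s_i})$ with $0<s_i\le s<1$, the error is $\exp(-\Omega(t^{1-s}))$. If $\eta_i^t=\Theta(\log t/t)$, it is $\exp(-\Omega(\log^2t))$.

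The proof of part (a) views each firm as a system whose input is the log-attraction of its alternatives, $E_i=\log(1+\sum_{j\ne i}e^{u_j})$, and whose output is $u_i$. It has three parts.
\begin{itemize}[leftmargin=*]
\item \textbf{Part 1} shows that if a firm starts at the SNE and $e^{-E_i/2}$ stays within $\epsilon$ of its equilibrium value, then so does $e^{-u_i/2}$. This holds for every admissible schedule.
\item \textbf{Part 2} shows that a firm with a given input forgets its initial condition geometrically in the number of epochs.
\item \textbf{Part 3} closes the loop. Because consumers can decline to buy, the map from $(e^{-u_j/2})_j$ to $(e^{-E_i/2})_i$ is a strict contraction in the maximum norm.
\end{itemize}
The exponent $1/2$ has a simple explanation. Suppose that $c_i\gg b_i$, that memory is long, and that firm $i$ has share $d$. A sudden reversal of $E_i$ can then move $u_i$ by almost $2d$ times the amplitude of $E_i$. This factor exceeds one for a dominant firm. Passing to $e^{-u_i/2}$ and $e^{-E_i/2}$ turns it into $2\sqrt{d(1-d)}\le1$.

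\begin{remark}[Regret]
The one-period regret $\max_{p\in\mathcal P_i}\Pi_i((p,\mb p_{-i}),\mb r)-\Pi_i(\mb p,\mb r)$ is Lipschitz in $(\mb p,\mb r)$ and vanishes at the SNE. Its sum over time is therefore $\mathcal O(\sum_t\rho^{N(t)})$, which is finite for positive admissible constant step-sizes.
\end{remark}

\begin{theorem}[Step-size threshold]\label{thm:threshold}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $h\in(8/5,2]$ there is a duopoly with an interior SNE in which Algorithm \ref{alg} with $h_i^t\equiv h$ has an orbit of period two.
\item In every market with an interior SNE, constant normalized step-sizes $h_i\in(0,8/5]$ make the SNE locally exponentially stable.
\end{enumerate}
\end{theorem}

Thus the largest cap for which Theorem \ref{thm:global} holds lies in $[1,8/5]$. The cycle in part (a) arises with short memory, strong reference effects, and two firms that split almost the whole market. The proof also shows that local stability fails beyond $8/5$.

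\section{Conclusion and future work}
Below a cap that each firm can compute privately, we have characterized the schedules under which OPGA converges and determined their worst-case rate. No coordination between the firms is needed.

We have not determined the optimal cap for global convergence. Theorem \ref{thm:threshold} suggests that it is $8/5$ for constant step-sizes, but our argument does not extend past $1$, where a gradient step can overshoot the best response. Another question is whether a linear rate is possible with loss-averse consumers.

\appendix
\section{More details about SNE}\label{app:sne}
\subsection{Normalized variables}
Put $x_i=\beta_ip_i$, $y_i=\beta_ir_i$, $\theta_i=c_i/\beta_i\in[0,1)$, and $X_i=\beta_i\mathcal P_i=[\underline x_i,\overline x_i]$. Let $\varphi(s)=s/(1+s)$, which is increasing for $s>-1$. Then $u_i=a_i-x_i+\theta_iy_i$ and $d_i=\varphi(e^{u_i-E_i})$. With the index $i$ dropped, each firm follows
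\begin{equation}\label{eq:firm}
x^{t+1}=\Proj_X\Big(x^t+h^t\big[\varphi(e^{u^t-E^t})-\varphi(x^t-1)\big]\Big),\qquad
y^{t+1}=\alpha y^t+(1-\alpha)x^t.
\end{equation}
We also consider Eq.~\eqref{eq:firm} for a single firm with an arbitrary real \emph{input} sequence $E^t$.

A single star denotes the value of a normalized quantity at an SNE. Since $\log\Pi_i$ is strictly concave in $p_i$, an SNE is characterized by the first-order conditions
\begin{equation}\label{eq:foc}
x^\star<\overline x\ \Rightarrow\ e^{u^\star-E^\star}\le x^\star-1,\qquad
x^\star>\underline x\ \Rightarrow\ e^{u^\star-E^\star}\ge x^\star-1
\end{equation}
for every firm. In particular, $x^\star\ge\min\{1,\overline x\}$.

\subsection{Proof of Proposition \ref{prop:sne}}
By the first-order conditions, the SNEs are the fixed points of the continuous map $\mb p\mapsto(\Proj_{\mathcal P_i}(p_i+D_i(\mb p,\mb p)))_i$. Brouwer's theorem gives existence. Appendix \ref{app:main} fixes an arbitrary SNE and shows, without using uniqueness, that every trajectory with $h_i^t\equiv1$ converges to it. Every SNE is a rest point of Algorithm \ref{alg}, so there is only one. \qed

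\section{Proofs of Theorems \ref{thm:global} and \ref{thm:rate}}\label{app:main}
Fix an SNE and an admissible schedule. Parts 1--3 prove Theorem \ref{thm:rate}(a).

\subsection{Part 1: a single firm does not amplify disturbances}
\begin{lemma}\label{lem:gain}
Let $(x^t,y^t)$ solve Eq.~\eqref{eq:firm} with $x^0=y^0=x^\star$ and $h^t\in[0,1]$. Suppose that $|e^{-E^t/2}-e^{-E^\star/2}|\le\epsilon$ for all $t$. Put $R=\epsilon e^{u^\star/2}$ and $m^\star=e^{(u^\star-E^\star)/2}$. Then, for all $t$,
\[
|e^{-u^t/2}-e^{-u^\star/2}|\le\epsilon,\qquad
\max\{|x^t-x^\star|,\ |y^t-x^\star|\}\le4R(m^\star+R).
\]
\end{lemma}

\begin{proof}
We drop the time index and mark next-period values with a superscript $+$. The input $m=e^{(u^\star-E)/2}$ lies in $[m_-,m_+]$, where $m_-=\max\{m^\star-R,0\}$ and $m_+=m^\star+R$. Define
\[
\xi=x-1,\qquad \chi=y-1,\qquad w=\xi-\chi,\qquad A=(1-\theta)(\xi-\xi^\star),\qquad v=u^\star-u=A+\theta w.
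\]
For the current values of $m$ and $\xi$, let
\[
\Gamma(s)=\varphi(m^2e^{-s})-\varphi(\xi).
\]
By Lemma \ref{lem:demand}(a), $\Gamma$ is decreasing and $\frac14$-Lipschitz. The bracket in Eq.~\eqref{eq:firm} equals $\Gamma(v)$. Since $h\le1$ and the projection can only shorten a step, there is $\tau\in[0,1]$ such that
\begin{equation}\label{eq:updates}
\xi^+=\xi+\tau\Gamma(v),\qquad w^+=\alpha w+\tau\Gamma(v),\qquad v^+=\alpha v+(1-\alpha)A+\tau\Gamma(v).
\end{equation}

If $\xi^\star<m_-^2$, then $x^\star=\overline x$ by Eq.~\eqref{eq:foc}. The gradient at $(x^\star,x^\star)$ is then positive for every allowed input, so the state never moves. The case $\xi^\star>m_+^2$ is symmetric. We may therefore assume that $z^\star:=\sqrt{\xi^\star}$ is defined and lies in $[m_-,m_+]$. Eq.~\eqref{eq:foc} also gives
\begin{equation}\label{eq:half}
A>0\ \Rightarrow\ m_+-z^\star\le R,\qquad A<0\ \Rightarrow\ z^\star-m_-\le R.
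\end{equation}

Define the intervals
\[
I=\big\{s\ge0:\ m_-^2\le se^{(1-\theta)(s-\xi^\star)}\le m_+^2\big\},\qquad
J=\big\{s:\ |e^{s/2}-1|\le R\big\}.
\]
The function defining $I$ is increasing, so $\xi^\star\in I\subseteq[m_-^2,m_+^2]$. The endpoints of $J$ are $q=2\log(1+R)$ and $-\ell$, where $\ell=-2\log(1-R)$ if $R<1$ and $\ell=\infty$ otherwise. Let $q'$ and $\ell'$ be the same quantities with $R/2$ in place of $R$. We prove by induction that
\begin{equation}\label{eq:invariant}
\xi,\chi\in I,\qquad v\in J,\qquad\text{and}\qquad w\ge-q\ \text{ if }\alpha<\tfrac14.
\end{equation}
This implies the lemma, because $e^{-u/2}=e^{-u^\star/2}e^{v/2}$ and $m_+^2-m_-^2\le4R(m^\star+R)$. Eq.~\eqref{eq:invariant} holds initially. Assume that it holds in the current period, and let $V$ be the function of Lemma \ref{lem:step}.

\medskip\noindent\textbf{Step 1: the price stays in $I$.}
The point $z^2:=\xi-v=\xi^\star+\theta(\chi-\xi^\star)$ lies in $I$, so $|m-z|\le2R$. By Lemma \ref{lem:step}, $V(m,z)\in J$, and $v+\Gamma(v)$ lies between $v$ and $V(m,z)$. Hence
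\begin{equation}\label{eq:long}
v+\Gamma(v)\in J.
\end{equation}
Moreover, $\xi^+$ lies between $\xi$ and $\zeta:=z^2+V(m,z)\ge0$, which satisfies
\[
\zeta e^{\zeta-\xi^\star-\theta(\chi-\xi^\star)}=m^2.
\]
If $\zeta>\max I$, then $\zeta>\chi$, so $\zeta e^{(1-\theta)(\zeta-\xi^\star)}\le m^2\le m_+^2$, a contradiction. The case $\zeta<\min I$ is excluded in the same way. Thus $\xi^+\in I$, and $\chi^+\in I$ by convexity.

\medskip\noindent\textbf{Step 2: bounds on $A$ and $A+\Gamma(A)$.}
If $A>0$, then $(\xi^\star+A)e^A\le\xi e^A\le m_+^2$, so $A\le V(m_+,z^\star)$. If $A<0$, then $(\xi^\star+A)e^A\ge\xi e^A\ge m_-^2$, so $A\ge V(m_-,z^\star)$. By Lemma \ref{lem:step}(a) and Eq.~\eqref{eq:half}, $-\ell'\le A\le q'$. In particular $A\in J$.

The point $\xi-A$ lies between $\xi^\star$ and $\xi$, hence in $I$. By Lemma \ref{lem:step}(b), $A+\Gamma(A)$ lies between $A$ and $V(m,\sqrt{\xi-A})\in J$. Note that $\sqrt{\xi-A}\ge z^\star$ if $A>0$, and $\sqrt{\xi-A}\le z^\star$ if $A<0$. Using Lemma \ref{lem:step}(a) and Eq.~\eqref{eq:half} again, we obtain
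\begin{equation}\label{eq:settled}
A+\Gamma(A)\in J,\qquad A>0\ \Rightarrow\ A+\Gamma(A)\le q',\qquad A<0\ \Rightarrow\ A+\Gamma(A)\ge-\ell'.
\end{equation}

\medskip\noindent\textbf{Step 3: the case $\alpha\ge1/4$.}
Since $\alpha v+(1-\alpha)A\in J$, Eq.~\eqref{eq:updates} shows that $v^+\in J$ as soon as
\[
S:=\alpha v+(1-\alpha)A+\Gamma(v)\in J.
\]
Write $\Gamma(v)=\Gamma(A)-\lambda(v-A)$ with $\lambda\in[0,\frac14]$. Then
\[
S=A+\Gamma(A)+(\alpha-\lambda)(v-A).
\]
If $\alpha\ge\lambda$, then $S$ lies between $A+\Gamma(A)$ and $v+\Gamma(v)$, so $S\in J$ by Eqs.~\eqref{eq:long} and \eqref{eq:settled}. This completes the induction for $\alpha\ge\frac14$. If $\alpha<\lambda$, then $S$ lies between $A+\Gamma(A)$ and $A+\Gamma(v)$.

\medskip\noindent\textbf{Step 4: the case $\alpha<1/4$.}
It remains to show that $w^+\ge-q$ and $A+\Gamma(v)\in J$. We first record that
\begin{equation}\label{eq:gradbounds}
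|\Gamma(0)|\le\tfrac34q,\qquad \Gamma(A)\ge-\tfrac34q,\qquad \Gamma(v)\ge-q.
\end{equation}
The first bound is Lemma \ref{lem:demand}(b), since $m,\sqrt\xi\in[m_-,m_+]$. For $A\le0$, the second follows from the first. For $A>0$, we have $m^2e^{-A}\ge(m_-e^{-A/2})^2$ and $\xi\le(m_+e^{-A/2})^2$, and the same lemma applies. The third holds because $\Gamma(v)\ge\Gamma(q)\ge\Gamma(0)-q/4$.

If $w\ge0$, then $w^+\ge\tau\Gamma(v)\ge-q$. If $w<0$, then $v\le A$, so $\Gamma(v)\ge\Gamma(A)$ and $w^+\ge-\frac14q-\frac34q=-q$.

\emph{Upper bound on $A+\Gamma(v)$.} Since $v=A+\theta w\ge A-q$, we have $\Gamma(v)\le\Gamma(A-q)$. If $A\le0$, this gives
\[
A+\Gamma(v)\le A+\Gamma(0)+\tfrac14(q-A)\le q.
\]
If $A>0$, then Lemma \ref{lem:demand}(a) and Eq.~\eqref{eq:settled} give
\[
A+\Gamma(v)\le q'+\tanh\frac q4=q'+\frac R{2+R}\le q,
\]
because $q-q'=2\log\frac{2+2R}{2+R}\ge\frac R{1+R}$.

\emph{Lower bound on $A+\Gamma(v)$.} We may assume $R<1$. Then $q\le\ell$, and $\ell'\le\ell/2$ by convexity. If $A\ge0$, then $A+\Gamma(v)\ge-q\ge-\ell$. If $A<0$, then $\Gamma(v)\ge\Gamma(q)\ge\Gamma(A)-\frac14(q-A)$, so
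\[
A+\Gamma(v)\ge-\ell'-\tfrac14(q+\ell')\ge-\tfrac78\ell.
\]
This completes the induction.
\end{proof}

\subsection{Part 2: a single firm forgets its initial condition}
\begin{lemma}\label{lem:forget}
There is $\gamma<1$, depending only on the market, with the following property. Let $(x^t,y^t)$ and $(\hat x^t,\hat y^t)$ be two solutions of Eq.~\eqref{eq:firm} in $X^2$ for $t\ge t_k$, with the same input and step-sizes, and with $x^t,\hat x^t\ge\min\{1,\overline x\}$. Then $M^t=\max\{|x^t-\hat x^t|,|y^t-\hat y^t|\}$ is non-increasing, and $M^t\le\gamma M^{t_k}$ for $t\ge t_{k+2}$.
\end{lemma}

\begin{proof}
If $\overline x<1$, both prices equal $\overline x$, and $M^{t+1}=\alpha M^t$. Otherwise $x,\hat x\ge1$. By Lemma \ref{lem:demand}(a), the difference of the two unprojected price updates is
\[
(1-s)(x-\hat x)+h\lambda\theta(y-\hat y),\qquad s=h\Big(\frac1{x\hat x}+\lambda\Big),
\]
for some $\lambda\in[0,\frac14]$. Put $\mu=\min\{\frac14,\overline x^{-2}\}$ and $\gamma_0=1/(1+4\mu)\in[\frac12,1)$. Then $\mu h\le s\le\frac54$ and $h\lambda\le\gamma_0s$.

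Let $\Delta=|x-\hat x|$, and let $M$ be any upper bound on the current value of $M^t$. The projection is nonexpansive. Hence $\Delta^+\le(1-s)\Delta+s\gamma_0M$ if $s\le1$, and $\Delta^+\le\frac14M+\frac14M\le\gamma_0M$ if $s>1$. In both cases,
\[
(\Delta^+-\gamma_0M)_+\le(1-\mu h)(\Delta-\gamma_0M)_+.
\]
Together with $|y^+-\hat y^+|\le\alpha|y-\hat y|+(1-\alpha)\Delta$, this shows that $M^t$ is non-increasing.

Now take $M=M^{t_k}$. The step-sizes in an epoch sum to at least one, so $\Delta^t\le\gamma_1M$ for $t\ge t_{k+1}$, where $\gamma_1=\gamma_0+(1-\gamma_0)e^{-\mu}<1$. For $t\ge t_{k+1}+1$, and in particular for $t\ge t_{k+2}$, both gaps are then at most $(\alpha+(1-\alpha)\gamma_1)M$. Take the largest of these factors over the firms.
\end{proof}

\subsection{Part 3: closing the loop}
Let $\omega_i=e^{-u_i/2}$, and let $\overline H$ be the maximum of $1+\sum_je^{u_j}$ over all feasible states. We have $e^{-E_i/2}=H_i^{-1/2}$, where $H_i=1+\sum_{j\ne i}\omega_j^{-2}$. Moreover,
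\[
\sum_{j\ne i}\Big|\frac{\partial H_i^{-1/2}}{\partial\omega_j}\Big|
=\sum_{j\ne i}\Big(\frac{\omega_j^{-2}}{H_i}\Big)^{3/2}\le1-\frac1{H_i}\le\kappa:=1-\frac1{\overline H}.
\]
The feasible values of $\omega$ form a box, so
\begin{equation}\label{eq:contraction}
|e^{-E_i/2}-e^{-E_i^\star/2}|\le\kappa\|\omega-\omega^\star\|_\infty .
\end{equation}

Whenever $t_k<\infty$, define
\[
\varepsilon_k=\sup_{t\ge t_k}\|\omega^t-\omega^\star\|_\infty,\qquad
Z_k=\sup_{t\ge t_k}\max_i\max\{|x_i^t-x_i^\star|,\ |y_i^t-x_i^\star|\}.
\]
Both are non-increasing in $k$ and bounded by constants of the market. Let $k\ge K_0$, with $K_0$ from Lemma \ref{lem:floor}.

For each firm, let $(\hat x_i^t,\hat y_i^t)$ solve Eq.~\eqref{eq:firm} from the state $(x_i^\star,x_i^\star)$ at time $t_k$, driven by the actual input $E_i^t$ and the actual step-sizes. By Eq.~\eqref{eq:contraction}, Lemma \ref{lem:gain} applies with $\epsilon=\kappa\varepsilon_k$. So for all $t\ge t_k$,
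\[
|\hat\omega_i^t-\omega_i^\star|\le\kappa\varepsilon_k,\qquad
\max\{|\hat x_i^t-x_i^\star|,\ |\hat y_i^t-x_i^\star|\}\le C_1\varepsilon_k,
\]
where $C_1>0$ depends only on the market.

By Lemma \ref{lem:floor}, both the actual and the auxiliary prices stay at or above $\min\{1,\overline x_i\}$. Lemma \ref{lem:forget} then shows that the two trajectories are within $\gamma^jZ_k$ of each other for $t\ge t_{k+2j}$. Let $L$ be a common Lipschitz constant of the maps $(x_i,y_i)\mapsto\omega_i$ on $X_i^2$ in the maximum norm. We obtain
\[
\varepsilon_{k+2j}\le\kappa\varepsilon_k+L\gamma^jZ_k,\qquad
Z_{k+2j}\le C_1\varepsilon_k+\gamma^jZ_k.
\]
Set $\delta=(1-\kappa)/(2C_1)$, and fix $j\ge1$ with $(L+\delta)\gamma^j\le\delta(1+\kappa)/2$. Then
\[
\varepsilon_{k+2j}+\delta Z_{k+2j}\le\frac{1+\kappa}2\,(\varepsilon_k+\delta Z_k)
\]
whenever $k\ge K_0$ and $t_{k+2j}<\infty$. Iterating gives $Z_k=\mathcal O(\rho^k)$ with $\rho=((1+\kappa)/2)^{1/(2j)}$. All constants depend only on the market. Taking $k=N(t)$ proves Theorem \ref{thm:rate}(a). \qed

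\subsection{Proof of Theorem \ref{thm:rate}(b)}
Let $d=1/(2n)$, $\theta=1/(8n)$ and $x^\star=1/(1-d)$. For every firm, take
\[
\alpha_i=0,\qquad \theta_i=\theta,\qquad a_i=(1-\theta)x^\star-\log n,\qquad X_i=[1,x^\star+1].
\]
At $x_i=y_i=x^\star$, every share equals $d=\varphi(x^\star-1)$, so this point is an interior SNE. Start from $x_i^0=y_i^0=x^\star+1$. Put $z_i=x_i-x^\star$ and $v_i=z_i-\theta(y_i-x^\star)$.

We claim that $0<z_i\le1$ and $z_i/2\le v_i\le z_i$ for all $i$ at all times. This holds initially. If it holds now, then
\[
d_i=\frac{de^{-v_i}}{1-d\sum_j(1-e^{-v_j})}
\ge de^{-v_i}\Big(1+d\sum_j(1-e^{-v_j})\Big)
\ge d(1-z_i)+c\sum_jz_j,
\]
where $c=d^2/(4e)$. Here we used $e^{-v}\ge\max\{1-v,1/e\}$ and $1-e^{-v}\ge v/2$ on $[0,1]$. Also $\varphi(x_i-1)\le d+(1-d)^2z_i$ and $d+(1-d)^2\le1-2\theta$. Therefore
\begin{equation}\label{eq:lower}
z_i^+\ge\min\Big\{1,\ \big(1-(1-2\theta)h_i\big)z_i+ch_i\sum_jz_j\Big\}.
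\end{equation}
In particular $z_i^+\ge2\theta z_i$, so $v_i^+=z_i^+-\theta z_i\in[z_i^+/2,z_i^+]$. This proves the claim.

Consider an epoch, finished or not, and let $\underline z=\min_iz_i$ at its start. Some firm $j$ accumulates less than $2$ during this epoch. Since $1-(1-2\theta)h\ge(2\theta)^h$ for $h\in[0,1]$, Eq.~\eqref{eq:lower} gives $z_j\ge4\theta^2\underline z$ up to and including the end of the epoch.

Put $\rho_0=4\theta^2c$. In Eq.~\eqref{eq:lower} we then have $ch_i\sum_jz_j\ge(1-2\theta)h_i\rho_0\underline z$. By induction, $z_i\ge\rho_0\underline z$ for every $i$ over the same period. Hence $\min_iz_i^t\ge\rho_0^{N(t)+1}$, and we may take $C_0=\rho_0/\max_i\beta_i$. \qed

\subsection{Proof of Theorem \ref{thm:global}}
If (ii) holds, then $N(t)\to\infty$, and Theorem \ref{thm:rate}(a) gives (i). If the cap holds only from some period on, apply that theorem from that period. If (ii) fails, then $N(t)$ is bounded, and Theorem \ref{thm:rate}(b) shows that (i) fails. \qed

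\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}
\subsection{Proof of part (a)}
Take two identical firms with $\alpha=0$, $\beta=1$ and $X=[1,3]$. For $x\in(1,2)$ and small $\Delta>0$, put
\[
x_\pm=x\pm\frac\Delta2,\qquad d_H=1-\frac1{x_-}+\frac\Delta h,\qquad d_L=1-\frac1{x_+}-\frac\Delta h.
\]
As $\Delta\to0$, both $d_H$ and $d_L$ tend to $1-1/x\in(0,\frac12)$, and
\[
\frac{\log(d_H/d_L)}\Delta\longrightarrow\frac{2/h-1/x^2}{1-1/x}.
\]
At $x=2$, the right-hand side equals $4/h-1/2$, which lies in $(1,2)$. We can therefore choose $x<2$ and $\Delta>0$ such that $d_H,d_L>0$, $d_H+d_L<1$, and $\log(d_H/d_L)=(1+\theta)\Delta$ for some $\theta\in(0,1)$. Define $a$ by
\[
a-x_-+\theta x_+=\log\frac{d_H}{1-d_H-d_L}.
\]
Suppose that one firm has price $x_-$ and reference price $x_+$, and the other has the reverse. Their shares are then exactly $d_H$ and $d_L$. By Eq.~\eqref{eq:firm}, their prices move by $+\Delta$ and $-\Delta$, so the two firms exchange states. This is an orbit of period two.

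The symmetric equilibrium equation $1-1/s=e^u/(1+2e^u)$, with $u=a-(1-\theta)s$, has a root $s\in(1,2)$. So the SNE is interior. \qed

The same calculation shows the loss of local stability. In a symmetric duopoly with $\alpha=0$ and equilibrium shares $d$, perturbations with opposite signs for the two firms have the characteristic polynomial $z^2-(1-h(1-d)^2-hd)z-h\theta d$. Its value at $z=-1$ tends to $2-5h/4$ as $d\to\frac12$ and $\theta\to1$. For $h>8/5$, there is thus a market with an eigenvalue below $-1$.

\subsection{Proof of part (b)}
Near an interior SNE the projection is inactive and the update is smooth. It suffices to show that its Jacobian has no eigenvalue $z$ with $|z|\ge1$. Let $d_i$ be the equilibrium shares, so that $1/x_i^\star=1-d_i$. Put
\[
S=\operatorname{diag}(d)-dd^\top,\qquad f_i=1-h_i(1-d_i)^2\in(-1,1).
\]
Suppose that $(\xi,\chi)$ is an eigenvector with eigenvalue $z$, $|z|\ge1$. With $v_i=\xi_i-\theta_i\chi_i$ and $g=Sv$, it satisfies
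\[
(z-f_i)\xi_i=-h_ig_i,\qquad (z-\alpha_i)\chi_i=(1-\alpha_i)\xi_i.
\]
Hence $g\ne0$ and $v_i=-P_i(z)g_i$, where
\[
P_i(z)=h_i\left[\frac{1-\theta_i}{z-f_i}+\frac{\theta_i(z-1)}{(z-\alpha_i)(z-f_i)}\right].
\]

\emph{An upper bound on $v^*Sv$.} Drop the index $i$ and let $|z|=1$. Then $\operatorname{Re}\frac1{z-f}\ge-\frac1{1+f}$, and so $\operatorname{Re}\frac{z-1}{z-f}\le\frac2{1+f}$. Also,
\[
\frac{(1+\alpha)(z-1)}{(z-\alpha)(z-f)}=\frac{z^2-1}{(z-\alpha)(z-f)}-\frac{z-1}{z-f}.
\]
The first term on the right has nonnegative real part: it vanishes at $z=\pm1$, and elsewhere its reciprocal has real part $(1-\alpha f)/2>0$. Since $\theta<1$, it follows that $\operatorname{Re}P(z)>-2h/(1+f)$ on the unit circle. The minimum principle extends this to $|z|\ge1$. Using $h_i\le8/5$, we get
\begin{equation}\label{eq:upperS}
v^*Sv=-\sum_i\operatorname{Re}P_i(z)\,|g_i|^2<\sum_i\frac{8|g_i|^2}{5-4(1-d_i)^2}.
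\end{equation}

\emph{A lower bound on $v^*Sv$.} Let $\langle v\rangle=\sum_jd_jv_j$. Then $g_i=d_i(v_i-\langle v\rangle)$, and
\[
v^*Sv=\sum_id_i|v_i-\langle v\rangle|^2+\Big(1-\sum_id_i\Big)|\langle v\rangle|^2\ge\sum_i\frac{|g_i|^2}{d_i}.
\]
Next, let $B=\operatorname{diag}(d_i(1-d_i))$. Diagonal dominance gives $0\preceq S\preceq2B$, hence $SB^{-1}S\preceq2S$. This says that $v^*Sv\ge\sum_i|g_i|^2/(2d_i(1-d_i))$. Averaging the two bounds yields
\[
v^*Sv\ge\sum_i\frac{3-2d_i}{4d_i(1-d_i)}\,|g_i|^2.
\]
This contradicts Eq.~\eqref{eq:upperS}, because for every $d\in(0,1)$,
\[
(3-2d)\big(5-4(1-d)^2\big)-32d(1-d)=(1-2d)^2(3+2d)\ge0. \qquad\qed
\]

\section{Supporting lemmas}\label{app:lemmas}
\begin{lemma}[Best response and gradient step]\label{lem:step}
For $m,z\ge0$, let $V=V(m,z)$ be the unique number $V\ge-z^2$ with $(z^2+V)e^V=m^2$.
\begin{enumerate}[label=(\alph*)]
\item The number $e^{V/2}-1$ lies between $0$ and $(m-z)/2$.
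\item If $\xi\ge0$ and $v=\xi-z^2$, then $v+\varphi(m^2e^{-v})-\varphi(\xi)$ lies between $v$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $s\mapsto(z^2+s)e^s$ increases from $0$ to $\infty$ on $[-z^2,\infty)$. So $V$ is well defined and has the sign of $m-z$.

(a) Assume $V\ne0$, and put $s=|V|$ and $Q=e^{s/2}$. Since $s\ge4\tanh(s/4)=4(Q-1)/(Q+1)$, we have
\[
1+\frac{4(Q-1)^2}s\le Q^2.
\]
If $V>0$, the Cauchy--Schwarz inequality gives
\[
\big(z+2(Q-1)\big)^2\le(z^2+s)\Big(1+\frac{4(Q-1)^2}s\Big)\le(z^2+s)Q^2=m^2.
\]
If $V<0$, then $z^2=m^2Q^2+s$, and in the same way
\[
\big(m+2(1-Q^{-1})\big)^2\le(m^2Q^2+s)\,Q^{-2}\Big(1+\frac{4(Q-1)^2}s\Big)\le z^2.
\]

(b) Put $\zeta=z^2+V\ge0$. Then $\zeta-\xi=V-v$ and $m^2e^{-v}=\zeta e^{\zeta-\xi}$, so
\[
\varphi(m^2e^{-v})-\varphi(\xi)=\frac{\zeta e^{\zeta-\xi}-\xi}{(1+\xi)(1+\zeta e^{\zeta-\xi})}.
\]
Let $D=|\zeta-\xi|$. If $\zeta\ge\xi$, the numerator is $D+\zeta e^D(1-e^{-D})\in[0,D(1+\zeta e^D)]$. If $\zeta<\xi$, its negative is $D+\zeta(1-e^{-D})\in[0,D(1+\xi)]$. In both cases the fraction lies between $0$ and $\zeta-\xi$.
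\end{proof}

\begin{lemma}[Demand increments]\label{lem:demand}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $s\in\mathbb R$ and $q\ge0$, we have $0\le\varphi(e^{s+q})-\varphi(e^s)\le\tanh(q/4)\le q/4$.
\item If $0\le z_1\le z_2\le z_1+2R$, then $\varphi(z_2^2)-\varphi(z_1^2)\le\frac32\log(1+R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative of $s\mapsto\varphi(e^s)$ is positive, even, and decreasing in $|s|$. The increment is therefore largest at $s=-q/2$, where it equals $\tanh(q/4)$.

(b) Expanding both sides verifies the identity
\[
3(1+z_1^2)(1+z_2^2)-(z_1+z_2)(4+z_2-z_1)=2(z_2-1)^2+(2z_1-1)^2+3z_1^2z_2^2.
\]
The right-hand side is nonnegative, so
\[
\varphi(z_2^2)-\varphi(z_1^2)=\frac{(z_2-z_1)(z_1+z_2)}{(1+z_1^2)(1+z_2^2)}
\le\frac{3(z_2-z_1)}{4+z_2-z_1}\le\frac{3R}{2+R}\le\frac32\log(1+R).\qedhere
\]
\end{proof}

\begin{lemma}[Low prices are transient]\label{lem:floor}
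Under Eq.~\eqref{eq:firm} with $h^t\in[0,1]$, the inequality $x\ge\min\{1,\overline x\}$ is preserved for any input. Along Algorithm \ref{alg} with an admissible schedule, it holds for every firm at all times $t\ge t_{K_0}$, where $K_0$ depends only on the market.
\end{lemma}

\begin{proof}
If $x\ge1$, the unprojected update is at least $x-\varphi(x-1)=x+1/x-1\ge1$. If $x<1$, then $\varphi(x-1)<0$, so $x^+\ge\min\{\overline x,x+hd\}$, where $d>0$ is the firm's current share. These two facts give the first claim. By compactness, all shares along Algorithm \ref{alg} are at least some $\underline d>0$ that depends only on the market. So $K_0=\lceil1/\underline d\rceil$ suffices.
\end{proof}

\section*{Limitations}
The results assume loss-neutral reference effects and exact gradients. The constants $C$ and $\rho$ depend on the market and have not been optimized. The lower bound in Theorem \ref{thm:rate}(b), and with it the necessity in Theorem \ref{thm:global}, concerns the worst case over markets. For normalized step-sizes in $(1,8/5]$, we prove only local stability with constant step-sizes; global convergence in that range remains open.

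\end{document}
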